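\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tb}{\mathit{tb}}
\newcommand{\mtb}{\overline{\mathit{tb}}}
\newcommand{\rot}{\mathit{rot}}
\newcommand{\Kc}{K_{(P,q)}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Short proofs of uniform thickness and Legendrian simplicity for cables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two results of LaFountain: cabling above the contact
width preserves the uniform thickness property (UTP), and sufficiently
positive iterated torus knots are Legendrian simple. The first proof uses one
finite cover. The second uses a convex annulus and needs no study of
non-thickenable solid tori. We also reprove the statements about cables below
the width that LaFountain quotes from Etnyre and Honda, apart from one clause
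on the number of dividing curves. We show that this clause fails for negative
torus knots.
\end{abstract}

\maketitle

\section{Introduction}

In this note we revisit LaFountain's work \cite{L} on cables in the standard
tight $S^3$. Our goal is to prove its cabling theorem and its main
classification theorem directly from the basic facts of convex surface theory.

We first fix terminology. A curve $a\mu+b\lambda$ on the boundary of a solid
torus has \emph{slope} $a/b$, where $\mu$ is the meridian and $\lambda$ the
Seifert longitude. (Slopes in \cite{EH1,L} are the reciprocals of ours.) The
slope of a convex torus, or of the solid torus it bounds, is that of its
dividing curves. The \emph{contact width} $w(K)$ is the supremum of the slopes
of solid tori representing the knot type $K$. A \emph{peak} is a Legendrian
representative whose Thurston--Bennequin number has the maximal value
$\mtb(K)$. Following \cite{EH1}, $K$ satisfies the \emph{UTP} if
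$w(K)=\mtb(K)$ and each solid torus representing $K$ thickens to a standard
neighborhood of a peak. For coprime $P$ and $q\geq2$, the cable of slope $P/q$
is denoted $\Kc$.

The cabling theorem \cite[Theorem 1.1]{L} asserts that the class of Legendrian
simple knot types with the UTP is closed under cabling. We prove the following.

\begin{theorem}\label{thm:cable}
Suppose $K$ is Legendrian simple and satisfies the UTP. Then every cable $\Kc$
is Legendrian simple and has $w(\Kc)=\mtb(\Kc)$. Furthermore:
\begin{itemize}
\item[(a)] If $P/q>w(K)$, then $\Kc$ satisfies the UTP.
\item[(b)] If $P/q<w(K)$, then $\mtb(\Kc)=Pq$. Every solid torus with convex
boundary representing $\Kc$ thickens to a standard neighborhood of a peak,
except possibly when it already has slope $Pq$ and more than two dividing
curves.
\end{itemize}
\end{theorem}

Part (a) is what is proved in \cite{L}; the rest is quoted there from
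\cite{EH1}. We discuss the exception in (b) below.

For an iterated torus knot $((P_1,q_1),\dots,(P_r,q_r))$, written in Seifert
framings, put
\[
\tau_0=-1,\qquad \tau_i=P_iq_i-P_i+q_i\tau_{i-1}.
\]
We denote the knot type by $\breve K_r$ when $P_1>1$ and
$P_{i+1}/q_{i+1}>\tau_i$ for $1\le i<r$. This is the class of
\cite[Definition 1.3]{L}, and $\tau_r$ is the number called $A_r-B_r$ there;
see \S\ref{sec:simple}. The classification theorem \cite[Theorem 1.4]{L} is
the following, and we prove it in full.

\begin{theorem}\label{thm:iterated}
The knot type $\breve K_r$ is Legendrian simple. All its Legendrian
representatives are stabilizations of one peak, which has
$\tb=\tau_r=-\chi(\breve K_r)$ and $\rot=0$.
\end{theorem}

We now compare proofs. For Theorem \ref{thm:cable}(a), LaFountain improves an
auxiliary core by bypasses, cuts along an annulus, and computes a slope by
edge-rounding. We enlarge the solid torus until it touches one ruling curve
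and read off its dividing set in a $q$-fold cover. No bypass is attached and
no edge is rounded.

His proof of Theorem \ref{thm:iterated} rests on an inductive analysis of the
solid tori that may fail to thicken \cite[\S4]{L}. The shortest later route we
know uses the theorems of Tosun \cite{T} or of Chakraborty, Etnyre and Min
\cite{CEM} on slopes above $\lceil w(K)\rceil$. These place the cable on a
convex torus of arbitrary slope, and they need $w(\breve K_i)=\tau_i$ as a
further input. Our proof involves only standard neighborhoods of Legendrian
knots. It does not use the width, and the classification of positive torus
knots is its first case.

Several ingredients are borrowed. Maximizing $\tb$ of a core in the complement
of the cable is a device from \cite{EH1,L}, and the Bennequin inequality is
used as in \cite[Lemma 3.3]{L}. Bounding twisting by passing to covers goes
back to Kanda \cite{Ka} and Giroux \cite{G2}. A passage commented out in the
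arXiv source of \cite{L} also starts, as we do, by giving the fibers on the
boundary of the solid torus maximal twisting. Our treatment of peaks and
valleys follows \cite{EH1,EH2}. Below the width, one count of rotation numbers
replaces the separate width and thickening arguments of \cite{EH1}; it is a
form of their mixing-of-signs obstruction.

In \cite[Theorem 1.3]{EH1}, part (b) is stated without the exception. Quoting
that statement, as \cite{L} does, would turn Theorem \ref{thm:cable} into
\cite[Theorem 1.1]{L} exactly. We neither prove nor use the exceptional case,
for the following reason.

\begin{proposition}\label{prop:example}
Every nontrivial negative torus knot is represented by a solid torus of slope
$\mtb$, with six dividing curves, that does not thicken to a standard
neighborhood of a peak.
\end{proposition}

This contradicts the literal statement of \cite[Theorem 1.2]{EH1}. The same
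example shows that the exception in (b) cannot be removed by working inside a
given standard neighborhood of a peak of $K$. Accordingly, we make no claim
about iterated cables of negative torus knots \cite[Corollary 1.2]{L}.

In \S\ref{sec:facts} we list our tools. Theorem \ref{thm:cable}(a) is proved
in \S\ref{sec:UTP}. Simplicity above the width and Theorem
\ref{thm:iterated} are proved in \S\ref{sec:simple}. Cables below the width
are treated in \S\ref{sec:below}, and Proposition \ref{prop:example} in
\S\ref{sec:example}. Nothing in \S\S\ref{sec:UTP}--\ref{sec:simple} depends on
the last two sections.

\section{Preliminary facts}\label{sec:facts}

Fix $s=P/q$. A solid torus $V$ representing $K$ is Seifert fibered by curves
of slope $s$, with its core as the singular fiber. Any knot or solid torus
representing $\Kc$ is a regular fiber, or a fibered neighborhood of one, in
the interior of such a $V$. We carry the fibration along when we enlarge $V$
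or isotope tori inside it. An annulus is \emph{vertical} if it is isotopic to
a union of regular fibers.

For a Legendrian representative $\Lambda$ of $\Kc$, the twisting relative to
nearby fibers is $t(\Lambda)=\tb(\Lambda)-Pq$. For a Legendrian representative
$L$ of $K$, let $C(L)$ be a ruling curve of slope $s$ on the boundary of a
standard neighborhood $N(L)$. By \cite[\S2]{EH1},
\begin{equation}\label{eq:C}
t(C(L))=-|P-q\,\tb(L)|,\qquad \rot(C(L))=q\,\rot(L).
\end{equation}
A \emph{stabilization} of $L$ is the result of zero or more of the moves
$S_\pm$. We use the following standard facts from \cite{G1},
\cite[\S\S3--4]{H} and \cite[\S3]{EH2}.

\begin{itemize}
\item[(F1)] A tight solid torus with two dividing curves of integer slope $m$
is a standard neighborhood $N(L)$ with $\tb(L)=m$. Its finite covers are
tight. The knot $L$ and $N(L)$ determine each other up to contact isotopy. If
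$N(L')\subset N(L)$ are concentric, then $L'$ is a stabilization of $L$.

\item[(F2)] Let $N\subset\inte N'$ be concentric tight solid tori with convex
boundaries of slopes $u,u'$, measured with any common longitude. Then $u,u'$
are finite and $u\le u'$. If $u<u'$, each rational number in $[u,u']$ is the
slope of a parallel convex torus between them with two dividing curves.

\item[(F3)] A torus containing a Legendrian curve of twisting $t\le0$ can be
made convex by a small isotopy fixing the curve, which then meets the dividing
set in $-2t$ points. The same holds for an annulus and its Legendrian boundary
curves.

\item[(F4)] Let $A$ be a convex annulus with Legendrian boundary
$\Lambda_0\cup\Lambda_1$ in a tight manifold. If a dividing arc has both ends
on $\Lambda_0$, there is a bypass along $\Lambda_0$, and $\Lambda_0$
destabilizes. If there is no such arc and $t(\Lambda_0)<0$, then $\Lambda_1$
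is a stabilization of $\Lambda_0$. If $t(\Lambda_0)=0$, then $\Lambda_1$ is a
stabilization of a knot with $t=0$ and the rotation number of $\Lambda_0$.

\item[(F5)] Let a convex torus have two dividing curves of slope $u$. Attach a
bypass along a ruling curve of slope $s$, from outside if $u<s$ and from
inside if $u>s$. The new torus has two dividing curves. Its slope is the Farey
neighbor of $u$ closest to $s$ in the closed interval between $u$ and $s$, and
has smaller intersection number with $s$. In particular, an integer $u$ with
$|u-s|>1$ moves by $1$ towards $s$.
\end{itemize}

Since $S_+$ and $S_-$ are well defined and commute, we also have the usual
criterion for simplicity.

\begin{itemize}
\item[(F6)] Suppose that every Legendrian representative is a stabilization of
a peak, that peaks are determined by $\rot$, and that peaks with consecutive
rotation numbers $\rho<\rho'$ have a common stabilization with
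$\tb=\mtb-(\rho'-\rho)/2$. Then the knot type is Legendrian simple.
\end{itemize}

\section{Cabling above the width preserves the UTP}\label{sec:UTP}

We thicken solid tori by a purely topological move.

\begin{lemma}\label{lem:touch}
Let $N\subset\inte V$ be a fibered neighborhood of a regular fiber, and let
$\Lambda\subset\inte V\setminus N$ be a Legendrian regular fiber with
$t(\Lambda)\le0$. Then $N$ thickens in $\inte V$ to a solid torus $N'$ whose
boundary is convex, contains $\Lambda$ as a fiber, and has dividing set
meeting $\Lambda$ in $-2t(\Lambda)$ points.
\end{lemma}

\begin{proof}
In the base of the fibration, $N$ is a disc and $\Lambda$ is a point outside
it. Enlarge the disc, avoiding the cone point, until its boundary passes
through this point. Take the preimage and apply (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cable}(a)]
Put $p=P-q\,w(K)>0$, and let $N$ represent $\Kc$. By the UTP for $K$, it is a
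fibered solid torus in the interior of $N(L)$ for some peak $L$. Let $V$ be
$N(L)$ with an invariant collar added. Apply Lemma \ref{lem:touch} to
$\Lambda=C(L)$, which has $t=-p$. The resulting $N'\supset N$ has $2k$
dividing curves, of class $a\mu+b\varphi$, where $\varphi$ is the fiber and
$b\geq1$. They meet the fiber $\Lambda$ in $2p$ points, so
\[
k|a|\le p.
\]

Let $\widetilde V$ be the $q$-fold cyclic cover of $V$, which is tight by
(F1). The fibration of $\widetilde V$ is a product, so $N'$ lifts
homeomorphically to a solid torus concentric with $\widetilde V$. The dividing
curves of $\partial\widetilde V$ have class
$q(w(K)\mu+\lambda)=\varphi-p\mu$. Using the longitude $\varphi$ in (F2), we
get
\[
a/b\le-p.
\]
Hence $kbp\le k|a|\le p$, which forces $k=b=1$ and $a=-p$. By (F1), $N'$ is a
standard neighborhood of a Legendrian knot with $\tb=Pq-p$. Every $N$ has such
a thickening, so (F2) gives
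\begin{equation}\label{eq:peak}
w(\Kc)=\mtb(\Kc)=Pq-p=\tb(C(L)),
\end{equation}
and $\Kc$ satisfies the UTP.
\end{proof}

\section{Legendrian simple cablings and the knot types $\breve K_r$}
\label{sec:simple}

The next lemma assumes nothing about solid tori representing $K$.

\begin{lemma}\label{lem:simple}
Let $K$ be Legendrian simple, with every Legendrian representative a
stabilization of a peak. Suppose that $s>\mtb(K)$, and that $C(L)$ is a peak
whenever $L$ is. Then every Legendrian representative of $\Kc$ is a
stabilization of $C(L)$ for some peak $L$, and $\Kc$ is Legendrian simple.
\end{lemma}

\begin{proof}
Let $\Lambda$ represent $\Kc$. By hypothesis and \eqref{eq:C}, $t(\Lambda)<0$.
Among the Legendrian knots smoothly isotopic to the singular fiber in
$S^3\setminus\Lambda$, choose $L$ with the largest $\tb$. Take $N(L)$ disjoint
from $\Lambda$, and join $C(L)$ to $\Lambda$ by a convex vertical annulus
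outside $N(L)$.

Suppose a dividing arc has both ends on $C(L)$. Then $C(L)$ destabilizes, so
$L$ is not a peak, and therefore $\tb(L)+1\le\mtb(K)<s$. By (F5) and (F1), the
bypass enlarges $N(L)$ within $S^3\setminus\Lambda$ to a standard neighborhood
of slope $\tb(L)+1$. This contradicts the choice of $L$. So there is no such
arc, and $\Lambda$ is a stabilization of $C(L)$ by (F4).

Next, whenever $L$ is a stabilization of a peak $L_0$, we may take
$N(L)\subset\inte N(L_0)$ and join $C(L)$ to $C(L_0)$ by a convex vertical
annulus. Since $C(L_0)$ does not destabilize, (F4) shows that $C(L)$ is a
stabilization of $C(L_0)$. This proves the first claim.

By \eqref{eq:C}, the peaks $C(L_0)$ are determined by their rotation numbers.
Let $L_0,L_1$ be peaks with $\rot(L_1)-\rot(L_0)=2k>0$. As $K$ is simple,
$S_+^kL_0=S_-^kL_1$. Thus $C(S_+^kL_0)$ is a common stabilization of $C(L_0)$
and $C(L_1)$. Its $\tb$ is $qk$ less than theirs, and their rotation numbers
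differ by $2qk$. Now (F6) applies.
\end{proof}

If $K$ is Legendrian simple with the UTP and $s>w(K)$, the hypotheses of the
lemma hold by (F1) and \eqref{eq:peak}. This completes Theorem
\ref{thm:cable} for $s>w(K)$.

\begin{proof}[Proof of Theorem \ref{thm:iterated}]
We use induction, starting from the unknot $\breve K_0$, for which the
statement is the theorem of Eliashberg and Fraser \cite{EF}. Let $L$ be the
peak of $K=\breve K_{r-1}$, and put $(P,q)=(P_r,q_r)$. We have
$s>\tau_{r-1}=\mtb(K)$. Also $P>0$, because the recursion gives $\tau_i>0$ for
$i\geq1$.

Take $q$ copies of a minimal genus Seifert surface of $K$ and $P$ meridian
discs, and join them by $Pq$ bands. This is a Seifert surface $\Sigma$ for
$\breve K_r$, and by \eqref{eq:C},
\[
-\chi(\Sigma)=q\tau_{r-1}-P+Pq=\tau_r=\tb(C(L)).
\]
Bennequin's inequality $\tb\le-\chi$ \cite{B} now shows that $C(L)$ is a peak
and that $\Sigma$ has minimal genus. Moreover $\rot(C(L))=q\,\rot(L)=0$. Lemma
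\ref{lem:simple} finishes the induction.
\end{proof}

To recover the notation of \cite{L}, put $A_0=0$, $A_i=P_iq_i$,
$B_i=A_i-\tau_i$ and $p_i=P_i-q_iA_{i-1}$. Then $B_0=1$,
$A_i=q_i^2A_{i-1}+p_iq_i$ and $B_i=q_iB_{i-1}+p_i$, which are the recursions
of \cite[\S3]{L}. Given $B_i>0$, the condition
$q_{i+1}/p_{i+1}\notin(-1/B_i,0)$ used there says that
$B_{i+1}=P_{i+1}-q_{i+1}\tau_i$ is positive. This is our condition.

\section{Cablings below the width}\label{sec:below}

Let $K$ be as in Theorem \ref{thm:cable}, and let $n$ be the integer with
$n<s<n+1\le w(K)$. For a reduced fraction with $b>0$, put $f(a/b)=qa-Pb$. On a
convex torus with two dividing curves of slope $u$, the ruling curves of slope
$s$ have $t=-|f(u)|$.

We need two more facts. They concern the basic slice
$N(L)\setminus N(S_\pm L)$, where $\tb(L)=j+1$, and boundary-parallel tori in
it.

\begin{itemize}
\item[(F7)] On a convex torus with two dividing curves of slope $u$, a ruling
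curve or Legendrian divide of slope $s$ has
$\rot=q\,\rot(L)\pm(f(j+1)-f(u))$. This is the formula for the relative Euler
class of a basic slice \cite[\S4]{H}.

\item[(F8)] If $j<s<j+1$, the slice contains a pre-Lagrangian torus of slope
$s$. The Legendrian divides of any convex torus of slope $s$ in standard form
are Legendrian isotopic to its leaves \cite[Lemma 3.17]{EH2}.
\end{itemize}

\begin{lemma}\label{lem:below}
Every solid torus $N$ representing $\Kc$ thickens to one of slope $Pq$.
\end{lemma}

\begin{proof}
By the UTP, $N$ is fibered in the interior of a standard neighborhood $V$ of
slope $w(K)$. Let $T_2=\partial V$. Let $T_1$ bound a standard neighborhood,
disjoint from $N$, of a Legendrian copy of the singular fiber with $\tb\le n$.
Write $s_i$ for the slope of $T_i$.

As long as $s_1<s<s_2$, join ruling curves of $T_1$ and $T_2$ by a convex
vertical annulus missing $N$. If a dividing arc has both ends on one $T_i$,
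move that torus across a bypass. By (F5), $|f(s_i)|$ decreases, so the process
stops. Note that $s_1$ moves through consecutive integers until it reaches
$n$, and $s_2$ does so until it reaches $n+1$. If we stop with some $s_i=s$,
a Legendrian divide of $T_i$ is a fiber with $t=0$, and Lemma \ref{lem:touch}
gives the thickening.

Otherwise we stop with all dividing arcs crossing the annulus. The two ruling
curves then have the same $t$ and the same $\rot$. Using (F2), cut the region
between $T_1$ and $T_2$ at each integer slope in $(s_1,s_2)$. One piece has
boundary slopes $u_1=\max(s_1,n)$ and $u_2=\min(s_2,n+1)$. It lies in a basic
slice with slopes $n,n+1$, bounded if necessary by earlier positions of the
$T_i$. By (F7), crossing this piece changes $\rot$ by $\pm d$, where
\[
0<d=f(u_2)-f(u_1)\le f(n+1)-f(n)=q,
\]
with equality only if $u_1=n$ and $u_2=n+1$. Crossing any other piece changes
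$\rot$ by $\pm q$. The total change is zero, so $d=q$. Thus $s_1,s_2$ are
integers, and the number $s_2-s_1$ of pieces is even. But equality of the
twisting numbers says that $s=(s_1+s_2)/2$. This is an integer, contradicting
$q\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cable} for $s<w(K)$]
By Lemma \ref{lem:below} and (F2), every solid torus with convex boundary
representing $\Kc$ has slope at most $Pq$. If its slope is smaller, it
thickens to one with two dividing curves of slope $Pq$. Together with (F1),
this proves (b) and $w(\Kc)=\mtb(\Kc)$. It also shows that every Legendrian
representative is a stabilization of a peak.

A peak has $t=0$, so it is a Legendrian divide on a convex torus of slope $s$
around $K$. By the UTP and (F2), this torus lies in a slice
$N(L)\setminus N(S_\pm L)$ with $\tb(L)=n+1$. By (F8), the peak is determined
by $L$ and the sign; call it $C_\pm(L)$. By (F7),
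\[
\rot(C_\pm(L))=q\,\rot(L)\pm c,\qquad 0<c=f(n+1)<q.
\]
The numbers $\rot(L)$ all have the same parity, and $K$ is simple. Hence peaks
are determined by $\rot$.

Consecutive peaks come in two kinds. The first is $C_-(L),C_+(L)$; here put
$\Lambda=C(L)$. The second is $C_+(L),C_-(L')$ with $\rot(L')=\rot(L)+2k$ and
$k>0$; here put $\Lambda=C(S_+^kL)=C(S_-^kL')$. Then $-t(\Lambda)$ equals $c$
or $qk-c$ respectively, which is half the difference of the two rotation
numbers. Each of the two peaks is joined to a copy of $\Lambda$ by a vertical
annulus in $N(L)$ or $N(L')$. By the last part of (F4), and because peaks are
determined by $\rot$, the knot $\Lambda$ is a stabilization of both. So $\Kc$
is simple by (F6).
\end{proof}

\section{Solid tori that do not thicken to a standard neighborhood}
\label{sec:example}

We use two results of Giroux \cite[Th\'eor\`eme 4.5 and Proposition 4.10]{G2},
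numbered as in the arXiv version. Let $S$ be a closed oriented surface of
positive genus. Give $S\times\mathbb R$ an $\mathbb R$-invariant contact
structure whose dividing set $\Gamma_S$ has no contractible component. First,
this structure is tight. Second, if an isotopy takes a simple closed curve
$\gamma\subset S$ to a Legendrian curve, its twisting relative to the image of
$S$ is at most $-\frac12 i(\gamma,\Gamma_S)$. Here $i$ is the geometric
intersection number.

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $a>b\geq2$ be coprime. The circle action
$\theta\cdot(z_1,z_2)=(e^{ia\theta}z_1,e^{-ib\theta}z_2)$ preserves the
standard contact structure on $S^3$. Its regular orbits are $(-a,b)$ torus
knots, for which $\mtb=-ab$ \cite{EH2}. The orbit space is a sphere with cone
points of orders $a$ and $b$. These are separated by the circle
$\Gamma=\{a|z_1|^2=b|z_2|^2\}$ of Legendrian orbits.

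Join the cone points by an embedded arc crossing $\Gamma$ transversely three
times, and let $E$ be a thin disc neighborhood of this arc. Let $M$ be the
preimage of $E$, and let $N=S^3\setminus\inte M$. Then $N$ is a fibered
neighborhood of a regular orbit. Since $\partial E$ crosses $\Gamma$
transversely six times, $\partial N$ is convex with six dividing curves. They
are orbits, so their slope is $-ab$.

The knot exterior $M$ has a fiber surface $F$ transverse to the orbits, and
$F\to E$ is an orbifold covering of degree $ab$. The map
$(x,\theta)\mapsto\theta\cdot x$ is the infinite cyclic covering
$F\times\mathbb R\to M$. The lifted contact structure is
$\mathbb R$-invariant, and its dividing set is the preimage of
$\Gamma\cap E$. This consists of $3ab$ arcs. They cut $F$ into discs, each
bordered by $2$, $a$ or $b$ of the arcs. In particular, no arc is
boundary-parallel.

Let $S$ and $\Gamma_S$ be the doubles of $F$ and of its dividing set. The
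invariant contact form $\beta+h\,d\theta$ extends over $S\times\mathbb R$ with
dividing set $\Gamma_S$, by the usual construction \cite{G1}. Indeed, extend
$h$ with transverse zero set $\Gamma_S$, and extend the contact form near
$\Gamma_S$. Elsewhere we need $\beta/h$ to be a primitive of an area form.
Stokes' theorem gives no obstruction, since each new region adjoins
$\Gamma_S$, where the area is infinite. No component of $\Gamma_S$ is
contractible, and $\partial F$ forms no bigon with $\Gamma_S$. Thus
$i(\partial F,\Gamma_S)=6ab$.

Suppose $N$ thickens to a standard neighborhood $N'$ of slope $-ab$. A ruling
curve of slope $0$ on $\partial N'$ lies in $M$ and has twisting $-ab$
relative to its Seifert framing. It lifts to a Legendrian curve in
$F\times\mathbb R$ isotopic, as a framed curve, to $\partial F$. Giroux's
inequality gives $-ab\le-3ab$, a contradiction.
\end{proof}

The proof is unchanged if we enlarge $E$ by discs about the cone points that
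miss $\Gamma$. So $N$ can be taken arbitrarily close to the pre-Lagrangian
torus over $\Gamma$. It then lies in a standard neighborhood of the unknot
with $\tb=-1$, as a cable of slope $-a/b<-1$. Any two standard neighborhoods
are contactomorphic, by a map shifting slopes by an integer. Hence, for every
Legendrian $L$ and every $P/q<\tb(L)$, there is a solid torus in $N(L)$
representing the $(P,q)$ cable, of slope $Pq$, that does not thicken
\emph{within $N(L)$} to a standard neighborhood of that slope. When $L$ is a
peak of a knot type with the UTP, we do not know whether such a thickening can
exist in $S^3$.

\end{document}
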